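\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\AAA}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\DMg}{\mathrm{DM}_{\mathrm{gm}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cA}{\mathcal A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\scshape #1:} }{\hfill$\boxtimes$\medskip}

\begin{document}

\centerline{\Large\bfseries Conservativity and the smash nilpotence}
\centerline{\Large\bfseries of algebraic cycles}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bfseries Abstract.} {\footnotesize
Voevodsky conjectured that numerically trivial cycles are smash nilpotent.
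His conjecture implies that the Betti realization of geometric motives is
conservative. In this paper we prove a partial converse. We show
unconditionally that a morphism from the unit to a motive with homology in
positive degrees factors through a motive with homology in degree one.
Hence conservativity is equivalent to the nilpotence of all such morphisms.
We deduce that conservativity implies Voevodsky's conjecture for all powers
of very general curves, principally polarized abelian varieties,
hypersurfaces and K3 surfaces, and that Kimura's conjecture and the standard
conjectures imply it for 1-cycles on all smooth projective complex varieties.}

\section{Introduction}

A cycle $\alpha\in\CH_c(X)$ on a smooth projective variety is called
\emph{smash nilpotent} if
$$
\alpha\times\cdots\times\alpha=0\quad\mbox{in }\CH_{nc}(X^n)
$$
for some $n$. (Chow groups, motives and homology have rational coefficients
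throughout. The ground field $k$ is a subfield of $\CC$.) Voevodsky \cite{V1}
and Voisin \cite{Vo} proved that algebraically trivial cycles are smash
nilpotent, and Voevodsky conjectured the same for all numerically trivial
cycles. We shall compare his conjecture with three others:
\begin{itemize}
\item[(D)] homological and numerical equivalence agree on all smooth
projective varieties over $k$;
\item[(K)] all Chow motives over $k$ are finite dimensional in the sense of
Kimura and O'Sullivan \cite{Ki};
\item[(C)] a geometric motive $M\in\DMg(k)$ whose Betti homology $H_*(M)$
vanishes is zero.
\end{itemize}
The last one is the conservativity conjecture, see \cite{Ay2}. The known
implications are
$$
\mbox{Voevodsky's conjecture}\ \Longrightarrow\ \mbox{(D) and (K)}
\ \Longrightarrow\ \mbox{(C)}
$$
(see \cite[Chapters 11, 12]{An} and Lemma~\ref{KD} below). Our subject is the
question whether they can be reversed.

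Two kinds of results point in that direction. O'Sullivan deduced Voevodsky's
conjecture from the standard conjectures together with the conjectures of
Bloch, Beilinson and Murre (see \cite[\S11.5]{An}, \cite[Theorem~2]{Ka}).
This assumes the whole conjectural structure of Chow groups. Kimura
\cite[Proposition~6.1]{Ki} showed that a morphism between finite dimensional
motives of opposite parity is smash nilpotent. This accounts for the odd
graded pieces of the Bloch--Beilinson filtration, and it was applied to
abelian varieties by Kahn and Sebastian \cite{KS}. It says nothing about the
even pieces. These have been treated in special cases, such as 1-cycles on
products of curves \cite{Se}; we refer to \cite{Ka} for a survey.

We shall see that the parity restriction disappears in positive degrees once
mixed motives are allowed. The reason is the following result, which depends
on no conjecture.

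\bigskip
\noindent{\bfseries Theorem \ref{factor}}
\emph{Let $M$ be a geometric motive with $H_n(M)=0$ for $n\le0$. Then every
morphism $\one\to M$ factors through a geometric motive whose homology is
concentrated in degree~$1$.}
\bigskip

We call a morphism $u\colon M\to M'$ \emph{raising} if there is an integer
$i$ such that $H_n(M)=0$ for $n>i$ and $H_n(M')=0$ for $n\le i$. We call it
\emph{nilpotent} if $u^{\otimes n}=0$ for some $n$.

\bigskip
\noindent{\bfseries Theorem \ref{equiv}}
\emph{Conjecture {\upshape (C)} holds if and only if every raising morphism in
$\DMg(k)$ is nilpotent.}
\bigskip

In terms of a Chow--K\"unneth decomposition, this covers all components of a
cycle of positive Bloch--Beilinson degree, even or odd
(Corollary~\ref{cycles}). For 1-cycles the other components come from
divisors on a surface, and we obtain:

\bigskip
\noindent{\bfseries Theorem (cf.\ Theorem \ref{one})}
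\emph{Assume {\upshape (K)} and {\upshape (D)} over $\CC$. Then every
numerically trivial 1-cycle on a smooth projective complex variety is smash
nilpotent.}
\bigskip

The components of degree $\le0$ can also be reached when the motive varies in
a family. On the part without monodromy invariants, the inclusion of a fibre
into the total space is a raising morphism. This gives Voevodsky's conjecture
for cycles of every dimension on the following varieties.

\bigskip
\noindent{\bfseries Theorem \ref{generic}}
\emph{Assume {\upshape (C)} over $\CC$. Let $X$ be a very general curve,
principally polarized abelian variety, smooth hypersurface in projective
space, or polarized K3 surface. Then every numerically trivial cycle on every
power of $X$ is smash nilpotent.}
\bigskip

We do not prove that (C) implies Voevodsky's conjecture for all varieties.
Remark~\ref{left} describes what is missing.

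\begin{rmk}\upshape
The filtration by skeleta used in section~\ref{cells} is Nori's. It rests on
the Basic Lemma of Beilinson and Nori \cite{No}, and it serves in \cite{Ha}
and \cite{HM} to construct a functor from Voevodsky's motives to Nori's. Here
we keep the filtration inside $\DMg(k)$. The link between such ``silly''
filtrations and factorizations of morphisms is studied in general in
\cite{Po}. Ayoub's connectivity theorem for motivic Hopf algebroids
\cite{Ay3} is a related one-sided statement, which we do not use.
\end{rmk}

\section{Motives and their homology}

In this section we collect the facts we need from \cite{V2}.

Let $\Sh$ be the abelian category of Nisnevich sheaves of $\QQ$-vector spaces
with transfers on smooth $k$-varieties. A variety $Y$, possibly singular or
reducible, defines an object $L(Y)$ of $\Sh$. Its sections over a smooth
variety $U$ are the finite correspondences from $U$ to $Y$. A closed subset
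$Y'\subset Y$ gives a subsheaf $L(Y')\subset L(Y)$.

The category $\DM^{\rm eff}$ is the quotient of $D(\Sh)$ by the localizing
subcategory generated by the complexes $L(X\times\AAA^1)\to L(X)$ with $X$
smooth. Its compact objects are the effective geometric motives. We write
$M(Y)$ and $M(Y,Y')$ for the images of $L(Y)$ and $L(Y)/L(Y')$. They are
geometric by \cite[\S4.1]{V2}. Inverting the Tate motive $\one(1)$ gives
$\DMg(k)$, a rigid tensor triangulated category in which idempotents split.
It contains the covariant Chow motives as a full subcategory, and for $X$
smooth and projective
$$
\CH_c(X)=\mathrm{Hom}(\one(c)[2c],M(X)),\qquad
\CH^p(X)=\mathrm{Hom}(M(X),\one(p)[2p]).
$$
The second formula holds for all smooth $X$. A cycle is smash nilpotent
exactly when the corresponding morphism is nilpotent. Nilpotent morphisms are
stable under sums and under composition with arbitrary morphisms.

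The Betti realization \cite{Hu}, \cite{Ay1} is an exact symmetric monoidal
functor from $\DMg(k)$ to the bounded derived category of finite dimensional
$\QQ$-vector spaces. We denote the homology of the realization of $M$ by
$H_n(M)$. Thus
$$
H_n(M(Y,Y'))=H_n(Y(\CC),Y'(\CC)),\qquad H_n(M[1])=H_{n-1}(M),
$$
and Tate twists do not change degrees. We say that $M$ is a \emph{cell} if
$H_n(M)=0$ for $n\ne0$.

\section{The cells of a motive}\label{cells}

The aim of this section is the following

\begin{thm}\label{cover}
Let $M\in\DMg(k)$ satisfy $H_n(M)=0$ for $n<0$. Then there are a cell $P$ and
a morphism $P\to M$ which is surjective on $H_0$.
\end{thm}

\subsection{The skeleton method}

Let $\cA$ be the additive category of smooth affine $k$-varieties, not
necessarily connected, with finite correspondences as morphisms. A bounded
complex
$$
\cdots\longrightarrow X_a\stackrel{d_a}{\longrightarrow}X_{a-1}
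\longrightarrow\cdots
$$
in $\cA$ defines an effective geometric motive $L(X_\bullet)$. We call a motive
\emph{affine} if it is isomorphic to one of this form. We need two
propositions, whose proofs we postpone.

\begin{pro}\label{affine}
If $M$ is an effective geometric motive, then
$M\oplus M[1]^{\oplus2}\oplus M[2]$ is affine.
\end{pro}

\begin{pro}\label{cut}
If $T$ is affine, there is a distinguished triangle $T'\to T\to T''\to T'[1]$
of geometric motives with $H_n(T')=0$ for $n>0$ and $H_n(T'')=0$ for $n\le0$.
\end{pro}

\begin{pf}[Proof of Theorem \ref{cover}]
After a Tate twist we may assume that $M$ is effective. The motive
$T=M\oplus M[1]^{\oplus2}\oplus M[2]$ is affine and has no homology in
negative degrees. The triangle of Proposition~\ref{cut} gives exact sequences
$$
H_{n+1}(T'')\to H_n(T')\to H_n(T)\to H_n(T'').
$$
For $n<0$ the first and third terms vanish. Hence $T'$ is a cell. For $n=0$
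the last term vanishes, so $H_0(T')\to H_0(T)$ is surjective. We take $P=T'$
and compose with the projection $T\to M$.
\end{pf}

It remains to prove the two propositions. We do so in \S\ref{ssaff} and
\S\ref{sscut}.

\subsection{Proof of Proposition \ref{affine}}\label{ssaff}

That motives can be defined with affine varieties alone is known, cf.\
\cite{BV} and \cite{Ha}. We give the argument because the precise shifts in
Proposition~\ref{affine} matter.

Let $D(\cA)$ be the derived category of $\QQ$-linear presheaves on $\cA$. It
is compactly generated. The homotopy category $K^b(\cA)$ is a full
triangulated subcategory, and the compact objects are the direct summands of
its objects. Consider the following objects of $K^b(\cA)$:
\begin{itemize}
\item[(a)] $U\times_XV\to U\oplus V\to X$, for an elementary Nisnevich square
of smooth affine varieties;
\item[(b)] $X\times\AAA^1\to X$, for $X$ smooth and affine.
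\end{itemize}

\begin{lem}\label{loc}
The category $\DM^{\rm eff}$ is the quotient of $D(\cA)$ by the localizing
subcategory generated by the complexes {\upshape (a)} and {\upshape (b)}.
\end{lem}

\begin{pf}
The sheaves $L(X)$ with $X\in\cA$ generate $\Sh$. By the Gabriel--Popescu
theorem, restriction from $\Sh$ to presheaves on $\cA$ is fully faithful and
has an exact left adjoint $\lambda$. Therefore $D(\Sh)$ is the quotient of
$D(\cA)$ by the complexes $E$ with $\lambda E$ acyclic. After forgetting
transfers, $\lambda$ is Nisnevich sheafification, since both functors commute
with colimits and they agree on representable presheaves.

The functor $\lambda$ sends the complexes (a) to acyclic ones. We claim that
they generate its kernel on $D(\cA)$. By Bousfield localization it suffices to
show that a complex $E$ in the kernel is zero if it is right orthogonal to all
shifts of the complexes (a). Such an $E$ satisfies affine Nisnevich excision,
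and hence Nisnevich descent on smooth affine varieties
\cite[Proposition~2.3.2, Theorem~3.3.4]{AHW}. Since varieties have finite
Krull dimension, descent implies hyperdescent. As $E$ is locally acyclic, it
is acyclic. This proves the claim.

Finally, by Mayer--Vietoris for a finite affine open cover, the complex
$L(X\times\AAA^1)\to L(X)$ for any smooth $X$ lies in the triangulated
subcategory of $D(\Sh)$ generated by the complexes (b).
\end{pf}

We now use Neeman's localization theorem \cite[Theorem~2.1]{Ne}. Let
$\mathcal S$ be compactly generated, and let $\mathcal R$ be a localizing
subcategory generated by compact objects of $\mathcal S$. The theorem says
that the functor $\mathcal S^c/\mathcal R^c\to(\mathcal S/\mathcal R)^c$ on
compact objects is fully faithful, and that every object of the target is a
direct summand of an object in the image.

Observe also that if $M\oplus M'$ lies in a full triangulated subcategory,
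then so does $M\oplus M[1]$, up to isomorphism. Indeed, it is the cone of the
endomorphism $0\oplus\mathrm{id}$ of $M\oplus M'$.

By Lemma~\ref{loc}, Neeman's theorem and this observation, $M\oplus M[1]$ is
the image of a compact object $E$ of $D(\cA)$. By the same observation,
$E\oplus E[1]$ is isomorphic to an object of $K^b(\cA)$. Its image is
$M\oplus M[1]^{\oplus2}\oplus M[2]$. This proves Proposition~\ref{affine}.

\subsection{Proof of Proposition \ref{cut}}\label{sscut}

We recall the Basic Lemma, see \cite{No} and \cite[\S2.5]{HM}.

\begin{lem}\label{basic}
Let $Y$ be an affine $k$-variety of dimension $\le m$ and let $Z\subset Y$ be
closed of dimension $<m$. Then there is a closed subset $Y'\supset Z$ of
dimension $<m$ such that $H_n(Y(\CC),Y'(\CC))=0$ for $n\ne m$.
\end{lem}

By a system of \emph{skeleta} of an affine variety $X$ we mean an increasing
sequence of closed subsets $X^{(m)}$, empty for $m<0$ and equal to $X$ for
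large $m$, such that $\dim X^{(m)}\le m$ and the pair $(X^{(m)},X^{(m-1)})$
has homology only in degree $m$. Let $Z^{(m)}\subset X$ be any increasing
sequence of closed subsets with $\dim Z^{(m)}\le m$. Descending induction on
$m$, using Lemma~\ref{basic}, gives skeleta with $Z^{(m)}\subset X^{(m)}$.

Now let $T=L(X_\bullet)$. We choose skeleta of all $X_a$, starting with the
largest index $a$. Suppose those of $X_a$ have been chosen. Let
$|d_a|\subset X_a\times X_{a-1}$ be the support of $d_a$ and put
$$
Z^{(m)}=\overline{\mathrm{pr}_2\bigl(|d_a|\cap(X_a^{(m)}\times X_{a-1})\bigr)}
\subset X_{a-1}.
$$
Since $|d_a|$ is finite over $X_a$, we have $\dim Z^{(m)}\le m$. We choose
skeleta of $X_{a-1}$ containing the $Z^{(m)}$.

If $\gamma$ is a finite correspondence from a smooth variety $U$ to $X_a$ with
support in $U\times X_a^{(m)}$, then $d_a\circ\gamma$ has support in
$U\times Z^{(m)}$. Thus
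$$
d_a\bigl(L(X_a^{(m)})\bigr)\subset L(X_{a-1}^{(m)}).
$$
Let $F_n\subset L(X_\bullet)$ be the graded subsheaf whose term in homological
degree $a$ is $L(X_a^{(n-a)})$. The inclusion above says that
$d(F_n)\subset F_{n-1}$. So the $F_n$ form a finite filtration by
subcomplexes, and the differential of $F_n/F_{n-1}$ is zero. In
$\DM^{\rm eff}$ we therefore have
$$
F_n/F_{n-1}\cong\bigoplus_aM\bigl(X_a^{(n-a)},X_a^{(n-a-1)}\bigr)[a].
$$
This is a geometric motive with homology only in degree $n$. Hence $T'=F_0$
and $T''=L(X_\bullet)/F_0$ have the required properties. This proves
Proposition~\ref{cut}, and with it Theorem~\ref{cover}.

\section{The nilpotence of raising morphisms}

In this section we apply Theorem~\ref{cover} to the fibre of a morphism.

\begin{thm}\label{factor}
Let $M\in\DMg(k)$ satisfy $H_n(M)=0$ for $n\le0$. Then every morphism
$\alpha\colon\one\to M$ factors as $\one\to N[1]\to M$, where $N$ is a cell.
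\end{thm}

\begin{pf}
Complete $\alpha$ to a distinguished triangle $F\to\one\to M\to F[1]$. The
exact sequences
$$
H_{n+1}(M)\to H_n(F)\to H_n(\one)\to H_n(M)
$$
show that $H_n(F)=0$ for $n<0$ and that $H_0(F)\to H_0(\one)$ is surjective.
By Theorem~\ref{cover} there is a cell $P$ with a morphism $P\to F$ which is
surjective on $H_0$. The composite $\rho\colon P\to\one$ is then surjective on
$H_0$, and $\alpha\rho=0$. Form a distinguished triangle
$$
N\longrightarrow P\stackrel{\rho}{\longrightarrow}\one
\stackrel{\varepsilon}{\longrightarrow}N[1].
$$
The surjectivity of $H_0(\rho)$ shows that $N$ is a cell. Since
$\alpha\rho=0$, the morphism $\alpha$ factors through $\varepsilon$.
\end{pf}

\begin{thm}\label{equiv}
Conjecture {\upshape (C)} holds if and only if every raising morphism in
$\DMg(k)$ is nilpotent.
\end{thm}

\begin{pf}
Assume (C) and let $u\colon M\to M'$ be raising. It suffices to show that the
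adjoint morphism $\one\to M^\vee\otimes M'$ is nilpotent. By the K\"unneth
formula its target has homology in positive degrees only. So it factors
through some $\varepsilon\colon\one\to N[1]$ with $N$ a cell.

We can now apply Kimura's parity argument. Put $r=\dim H_0(N)$. The symmetric
group acts trivially on $\one^{\otimes(r+1)}$, so
$\varepsilon^{\otimes(r+1)}$ factors through $\Sym^{r+1}(N[1])$. By the sign
rule the homology of this motive is $\bigwedge^{r+1}H_0(N)=0$. Hence the
motive is zero by (C), and $u^{\otimes(r+1)}=0$.

Conversely, assume that raising morphisms are nilpotent and let $H_*(M)=0$.
The identity of $M$ is raising, so $M^{\otimes n}=0$ for some $n\ge1$. Since
$M$ is a direct summand of $M\otimes M^\vee\otimes M$, this implies
$M^{\otimes(n-1)}=0$ if $n\ge2$. Thus $M=0$.
\end{pf}

\begin{cor}\label{cycles}
Assume {\upshape (C)}. Let $X$ be smooth and projective, and let $\pi$ be an
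idempotent endomorphism of $M(X)$ which acts as zero on $H_n(X)$ for
$n\le2c$. Then every cycle in $\pi_*\CH_c(X)$ is smash nilpotent.
\end{cor}

\begin{pf}
Such a cycle is a raising morphism from $\one(c)[2c]$ to the image of $\pi$.
\end{pf}

\begin{rmk}\upshape
Murre's conjectures predict that every homologically trivial cycle has the
form required in Corollary~\ref{cycles}. Here are three situations in which
Theorem~\ref{equiv} applies under (C) alone.
\begin{enumerate}
\item Let $A$ be an abelian variety, with Beauville's decomposition
$\CH^p(A)=\bigoplus_s\CH^p_{(s)}(A)$ \cite{Be1}. The summand $\CH^p_{(s)}(A)$
is cut out by the projector of Deninger and Murre \cite{DeM} onto
$H_{2c+s}(A)$, where $c=\dim A-p$. So it is smash nilpotent for all $s>0$.
For odd $s$ this is known unconditionally \cite{KS}.
\item Let $X$ be a smooth complete intersection of dimension $d>2c$ in
projective space. A $c$-cycle of degree zero is fixed by the usual projector
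onto the primitive part of $H_d(X)$. So it is smash nilpotent.
\item For $j>0$, every element of
$H^j(k,\QQ(n))=\mathrm{Hom}(\one,\one(n)[j])$ is nilpotent in the motivic
cohomology ring of $k$.
\end{enumerate}
\end{rmk}

\section{Cases of Voevodsky's conjecture}

From now on $k=\CC$. We shall use Kimura's theorem that a homologically
trivial endomorphism of a finite dimensional Chow motive is nilpotent under
composition \cite[Proposition~7.5]{Ki}. In particular, on such a motive a
complete system of orthogonal idempotents modulo homological equivalence lifts
to one modulo rational equivalence.

\subsection{Cycles of dimension one}

The following lemma is known, cf.\ \cite{Wi}. We include the short proof.

\begin{lem}\label{KD}
Conjectures {\upshape (K)} and {\upshape (D)} imply {\upshape (C)}.
\end{lem}

\begin{pf}
Let $H_*(M)=0$. Bondarko \cite{Bo} attaches to $M$ a bounded complex $t(M)$ of
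Chow motives, which is contractible only if $M=0$, and a spectral sequence
$E^1_{p,q}=H_q(t(M)_p)\Rightarrow H_{p+q}(M)$. By \cite{Hu} this is a spectral
sequence of mixed Hodge structures. Since $E^1_{p,q}$ is pure of weight $-q$,
it degenerates at $E^2$. So the realization of $t(M)$ is exact.

By (D) and Jannsen's theorem \cite{Ja}, homological motives form a semisimple
abelian category. Hence $t(M)$ is contractible modulo homological equivalence.
Lift a contracting homotopy to maps $h$ of Chow motives. By (K), the chain map
$\mathrm{id}-(dh+hd)$ is nilpotent under composition. So $dh+hd$ is a
null-homotopic automorphism, and $t(M)$ is contractible.
\end{pf}

\begin{thm}\label{one}
Assume {\upshape (K)} and {\upshape (D)}. Let $X$ be a smooth projective
variety and let $i\colon Y\to X$ be a smooth linear section of dimension $2c$.
For every numerically trivial $\alpha\in\CH_c(X)$ there is a numerically
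trivial $\beta\in\CH_c(Y)$ such that $\alpha-i_*\beta$ is smash nilpotent.

In particular, numerically trivial 1-cycles on smooth projective varieties are
smash nilpotent.
\end{thm}

\begin{pf}
By semisimplicity there is a morphism $s\colon M(X)\to M(Y)$ such that $isi$
is homologically equivalent to $i$. Put $e=is$. On homology, $e$ is a
projector onto the image of $H_*(Y)$. By the Lefschetz hyperplane theorem this
image contains $H_n(X)$ for all $n\le2c$.

By (K), a power of $e^2-e$ is zero. Hence there is a polynomial $q$ such that
$e\,q(e)$ is idempotent and homologically equivalent to $e$. The idempotent
$\pi=\mathrm{id}-e\,q(e)$ kills $H_n(X)$ for $n\le2c$. The cycle
$\beta=(s\,q(e))_*\alpha$ is numerically trivial, and
$$
\alpha-i_*\beta=\pi_*\alpha.
$$
This is smash nilpotent by Lemma~\ref{KD} and Corollary~\ref{cycles}.

For $c=1$ and $\dim X\ge2$, the cycle $\beta$ is a numerically trivial divisor
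on a surface. A multiple of it is algebraically trivial, so it is smash
nilpotent by \cite{V1}, \cite{Vo}. If $\dim X\le1$ there is nothing to prove.
\end{pf}

\subsection{Cycles on very general varieties}

Let $S$ be a smooth connected variety and let $\mathcal X\to S$ be smooth and
projective of relative dimension $d$. The ring
$\CH^d(\mathcal X\times_S\mathcal X)$ of relative correspondences is the
endomorphism ring of the motive of $\mathcal X$ over $S$, see \cite{CD} and
\cite{Ji}. Applying the left adjoint of pull back from $\CC$ to $S$, we get an
action of this ring on $M(\mathcal X)$. It is compatible with the morphisms
$M(X_t)\to M(\mathcal X)$ for $t\in S(\CC)$, and with the Betti realization
over $S$ \cite{Ay1}.

\begin{pro}\label{move}
Assume {\upshape (C)}. Let $\pi$ be an idempotent relative correspondence.
Suppose that the image $W_t$ of $\pi_t$ on $M(X_t)$ has homology only in one
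degree $i$, and that $H_i(W_t)$ has no nonzero coinvariants under
$\pi_1(S(\CC),t)$. Then for every $\zeta\in\CH^p(\mathcal X)$ the restriction
$\zeta_t\colon W_t\to\one(p)[2p]$ is nilpotent.
\end{pro}

\begin{pf}
Let $W_S$ be the image of $\pi$ on $M(\mathcal X)$ and let $\mathbb W$ be the
local system with stalk $H_i(W_t)$. The Leray spectral sequence gives
$$
H_n(W_S)=H_{n-i}(S(\CC),\mathbb W).
$$
This vanishes for $n<i$. It also vanishes for $n=i$, where it is the space of
coinvariants. So $W_t\to W_S$ is raising, and it is nilpotent by
Theorem~\ref{equiv}. Now $\zeta_t$ is the composite
$W_t\to W_S\to\one(p)[2p]$.
\end{pf}

For curves of a given genus, principally polarized abelian varieties of a
given dimension, hypersurfaces of a given degree and dimension, and K3
surfaces of a given degree, we fix a smooth projective family over a smooth
connected $\overline\QQ$-variety $S_0$ which dominates the moduli space. (For
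hypersurfaces we take the universal family.) A \emph{very general} member is
the fibre at a point of $S_0(\CC)$ lying over the generic point of $S_0$.

\begin{thm}\label{generic}
Assume {\upshape (C)}. Let $X$ be a very general curve, principally polarized
abelian variety, smooth hypersurface in projective space, or polarized K3
surface. Then every numerically trivial cycle on every power of $X$ is smash
nilpotent.
\end{thm}

\begin{pf}
The motives of finite sets, projective spaces, quadrics and cubic surfaces are
sums of Tate motives, so we may leave these cases aside. For a curve or an
abelian variety let $V$ be the degree one part of $M(X)$. For a hypersurface or
a K3 surface let $V$ be the primitive part in the middle degree. The Chow
motive $V$ has the following properties.
\begin{enumerate}
\item[$(i)$] Its homology $H$ lies in one degree. It carries a nondegenerate
symmetric or alternating form which, together with its inverse, is induced by
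an algebraic cycle. Let $G$ be the orthogonal or symplectic group of this form.
\item[$(ii)$] The Zariski closure of the monodromy group on $H$ contains the
identity component $G^0$.
\item[$(iii)$] The motive $M(X^n)$ is a direct summand of a finite sum of
motives $V^{\otimes m}(l)[2l]$.
\end{enumerate}
For hypersurfaces, $(ii)$ is proved in \cite{Be2}. In the other cases the
monodromy group is the familiar arithmetic subgroup of $G$. Property $(iii)$
for abelian varieties follows from \cite{DeM} and \cite{Ku}. In the other
cases $M(X)$ is the sum of $V$ and Tate motives.

By $(iii)$ it suffices to show that every numerically trivial morphism
$$
\zeta\colon V^{\otimes m}\to\one(p)[2p]
$$
is nilpotent. We first decompose $V^{\otimes m}$. As a representation of $G$,
the space $H^{\otimes m}$ is the direct sum of a subrepresentation without
$G^0$-invariants and of lines on which $G$ acts trivially or by the
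determinant. By the first fundamental theorem of invariant theory, all
$G$-invariant tensors are built from the form and its inverse. So they are
algebraic by $(i)$, and this applies to the projectors of our decomposition.
Since $H$ lies in one degree, (C) shows that an exterior or symmetric power of
$V$ vanishes. Thus $V^{\otimes m}$ is finite dimensional and the projectors
lift. We obtain a decomposition of Chow motives
$$
V^{\otimes m}=W\oplus\bigoplus_a\Lambda_a,
$$
where $H_*(W)$ has no $G^0$-invariants and each $H_*(\Lambda_a)$ is one of the
lines. We treat the summands separately.

The homology of $\Lambda_a^{\otimes2}$ is a $G$-invariant line in
$H^{\otimes2m}$, so it is spanned by an algebraic class. This class gives a
morphism $\one(w)[2w]\to\Lambda_a^{\otimes2}$ which is an isomorphism on
homology, and hence an isomorphism by (C). So $(\zeta|_{\Lambda_a})^{\otimes2}$
is a numerically trivial morphism $\one(w)[2w]\to\one(2p)[4p]$. Such a morphism
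is zero.

It remains to consider $W$. It is the image of an idempotent $\pi$ on
$M(X^m)$, and $\zeta|_W$ is the restriction of a cycle on $X^m$. This cycle,
the correspondence $\pi$ and the relation $\pi^2=\pi$ are defined over a
finitely generated extension of $\overline\QQ(S_0)$ inside $\CC$. We may
therefore spread them out over a smooth connected $\overline\QQ$-variety $S$
which dominates $S_0$, and recover the original data at a point
$t\in S(\CC)$. The image of $\pi_1(S(\CC))$ in $\pi_1(S_0(\CC))$ has finite
index. By $(ii)$, the Zariski closure of its action on $H$ still contains
$G^0$. As $G^0$ is reductive, $H_*(W)$ has no nonzero coinvariants. Hence
$\zeta|_W$ is nilpotent by Proposition~\ref{move}.
\end{pf}

\begin{rmk}\label{left}\upshape
Let $M$ be a Chow motive with homology in one degree $i$, and let
$\alpha\colon\one(c)[2c]\to M$ be numerically trivial. Under (C) we have shown
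that $\alpha$ is nilpotent if $i>2c$, or if the pair $(M,\alpha)$ extends to a
family without monodromy coinvariants. Kimura's argument covers odd $i$. We
have no general argument when $i\le2c$ is even and $M$ does not move. The first
such case is that of 2-cycles in the middle motive of a fourfold over
$\overline\QQ$. Murre's conjectures and (D) predict that $\alpha$ is then zero.

This case does not follow formally from conservativity and
Theorem~\ref{cover}. Consider the perfect complexes of graded
$\QQ[x]$-modules, where $\deg x=1$, with the fibre at $x=0$ as realization.
Minimal resolutions show that this functor is conservative and that the
analogue of Theorem~\ref{cover} holds. Multiplication by $x$ is a morphism
between cells which has zero realization and is not nilpotent.
\end{rmk}

\end{document}
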